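\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\fD}{\mathfrak{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Half conformally flat almost solitons]
{A short proof of the classification of half conformally flat gradient Ricci almost solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brozos-V\'azquez, Garc\'ia-R\'io and Valle-Regueiro showed that a half conformally flat proper gradient Ricci almost soliton is locally a conformally flat warped product if the gradient of the potential is non-null, and an explicit modified Riemannian extension if it is null. We derive both statements from one linear identity, which describes the Hessian of the potential in terms of the action of anti-self-dual bivectors on its gradient. The classification of self-dual Walker metrics is not used.
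\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected pseudo-Riemannian manifold with Ricci tensor $\rho$ and scalar curvature $\tau$. Following \cite{PRRS}, one calls $(M,g,f)$ a \emph{gradient Ricci almost soliton} when
\begin{equation}\label{eq:soliton}
\Hes_f+\rho=\lambda\,g
\end{equation}
for smooth functions $f$ and $\lambda$. Constant $\lambda$ gives the gradient Ricci solitons; otherwise the almost soliton is \emph{proper}. It is \emph{non-isotropic} if $\|\nabla f\|\neq0$, and \emph{isotropic} if $\nabla f$ is null. As in \cite[\S3.2]{BGV} and \cite[\S1.1]{BGGV}, the latter means that $\|\nabla f\|=0$ and $\nabla f\neq 0$ at every point.

In dimension four it is natural to study \eqref{eq:soliton} on half conformally flat manifolds, that is, on those which are self-dual or anti-self-dual. Gradient Ricci solitons of this kind were described by Chen and Wang \cite{CW} in Riemannian signature and by Brozos-V\'azquez and Garc\'ia-R\'io \cite{BG} in neutral signature. Related Riemannian results are due to Catino \cite{Ca1,Ca2}. Our purpose is to give a short, self-contained proof of the following theorem of Brozos-V\'azquez, Garc\'ia-R\'io and Valle-Regueiro \cite[Theorem~1.1]{BGV}.

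\begin{theorem}\label{main}
For a half conformally flat proper gradient Ricci almost soliton $(M,g,f)$ of dimension four, the following hold.
\begin{enumerate}
\item In the non-isotropic case, $(M,g)$ is locally a warped product $I\times_\varphi N$ of an interval and a manifold of constant sectional curvature, and it is locally conformally flat.
\item In the isotropic case, there is a constant $C\neq0$ with $\lambda=\frac32Ce^{-f}$. Locally, $M$ is an open subset of the cotangent bundle $\pi:T^*\Sigma\to\Sigma$ of an affine surface $(\Sigma,D)$, one has $f=\pi^*\hat f$ for a smooth function $\hat f$ on $\Sigma$, and $g$ is the modified Riemannian extension $\iota T\circ\iota\Id+g_D+\pi^*\Phi$ with
\[
T=Ce^{-\hat f}\Id,\qquad
\Phi=\tfrac{2}{C}\,e^{\hat f}\bigl(\Hes^D_{\hat f}+2\rho^D_{sym}\bigr).
\]
\end{enumerate}
\end{theorem}

The proof in \cite{BGV} first finds the Ricci operator, component by component, in a frame adapted to each case. Assertion (1) then follows from three cited results on twisted and warped products. For Assertion (2), the two orientations of a Walker manifold are treated separately. In the main case one starts from the classification of self-dual Walker metrics \cite{CGGV}, substitutes the general such metric into \eqref{eq:soliton}, and eliminates the unwanted coefficients. The formula for $\Phi$ comes from a further long calculation. The later extension to generalized quasi-Einstein manifolds \cite{BGGV} has the same plan.

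Here we let the bundle $\Lambda^-$ of anti-self-dual bivectors act on $\nabla f$ by skew-adjoint endomorphisms. Self-duality yields one vector field $\eta$ such that
\[
\nabla_{J\nabla f}\nabla f=J\eta\qquad\text{for all }J\in\Lambda^- .
\]
If $\nabla f$ is non-null, then $\Lambda^-\nabla f$ is the tangent space of a level set, and the identity gives the warped product. If $\nabla f$ is null, then $\Lambda^-\nabla f$ is a null plane, and the identity shows both that this plane is parallel and that $\lambda e^f$ is constant. Since $\Lambda^-$ acts on the plane as $\mathfrak{sl}(2,\mathbb R)$, the curvature along it is forced. Two integrations then give the metric, and one trace gives $\Phi$.

Several ingredients have earlier sources. Lemma~\ref{le:identity} is an operator form of the identity behind the tensor of Cao and Chen \cite{CC}; compare \cite[Lemma~2.2]{BGV}, and see \cite{CW,WWW} for its self-dual and anti-self-dual halves. The null plane is the one found in \cite{BG,BGV}, and the coordinates are Walker's \cite{Wa}. The idea of recognizing a Riemannian extension from its curvature along a parallel null plane goes back to Afifi \cite{Af}, and it was used for constant $\lambda$ in \cite{BG}. For the Einstein analogue of Assertion (2), see \cite{CGGV} and \cite[Theorem~4.1]{DM}. Our contribution is the use of the $\Lambda^-$-action in place of the frame computations and the classification. Only textbook facts are assumed.

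Section~\ref{se:2} contains the basic identity (\S\ref{se:2-1}), the linear algebra of $\Lambda^-$ (\S\ref{se:2-2}) and Walker coordinates (\S\ref{se:2-3}). Assertions (1) and (2) are proved in \S\ref{se:3-1} and \S\ref{se:3-2}.

\section{Preliminaries}\label{se:2}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\rho(X,Y)=\tr\{Z\mapsto R(Z,X)Y\}$. The same formulas define $R^D$ and $\rho^D$ for a torsion-free connection $D$; the symmetric part of $\rho^D$ is $\rho^D_{sym}$, and $\Hes^D_{\hat f}=Dd\hat f$. Bivectors are identified with skew-adjoint endomorphisms by
\[
(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y,
\]
and a tensor which is skew in $X,Y$ is regarded as a linear function of $J=X\wedge Y$.

Let $\dim M=4$, let $\Ric$ be the Ricci operator, and put $P=\frac12(\Ric-\frac\tau6\Id)$. The Weyl and Cotton tensors are defined by
\begin{align}
R(X,Y)&=W(X,Y)+PX\wedge Y+X\wedge PY,\label{eq:weyl}\\
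\Cot(X,Y)&=(\nabla_XP)Y-(\nabla_YP)X.\notag
\end{align}
For an orthonormal frame $\{e_a\}$ with signs $\epsilon_a$, the contracted Bianchi identity reads
\begin{equation}\label{eq:cotton}
\Cot(J)=-\textstyle\sum_a\epsilon_a(\nabla_{e_a}W)(J)e_a .
\end{equation}

\subsection{Gradient Ricci almost solitons: the basic identity}\label{se:2-1}

For a solution of \eqref{eq:soliton}, set
\[
\xi=\nabla f,\qquad HX=\nabla_X\xi,\qquad
\psi=2\lambda-\tfrac13\tau,\qquad \eta=\nabla\psi+\psi\,\xi-H\xi .
\]
The operator $H$ is self-adjoint.

\begin{lemma}\label{le:identity}
Every bivector $J$ satisfies
\begin{align}
2R(J)&=2W(J)+\psi J-HJ-JH,\label{eq:R}\\
HJ\xi-J\eta&=2W(J)\xi+4\Cot(J).\label{eq:identity}
\end{align}
\end{lemma}

\begin{proof}
We may take $J=X\wedge Y$. Equation \eqref{eq:soliton} says that $2P=\frac12\psi\Id-H$. Since $HX\wedge Y+X\wedge HY=HJ+JH$, substitution in \eqref{eq:weyl} gives \eqref{eq:R}. Moreover,
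\[
2R(J)\xi=2(\nabla_XH)Y-2(\nabla_YH)X=-J\nabla\psi-4\Cot(J).
\]
Comparing this with \eqref{eq:R} applied to $\xi$ gives \eqref{eq:identity}.
\end{proof}

\subsection{Half conformal flatness and the action of $\Lambda^-$}\label{se:2-2}

We assume that $g$ is definite or neutral. Lorentzian metrics, for which half conformal flatness means $W=0$, are covered in Remark~\ref{re:lorentz}. A local orientation splits the Lie algebra of bivectors into its two simple ideals $\Lambda^+$ and $\Lambda^-$, the eigenspaces of the Hodge star. They are parallel subbundles, and
\[
[\Lambda^+,\Lambda^-]=0,\qquad[\Lambda^-,\Lambda^-]=\Lambda^- .
\]

\begin{lemma}\label{le:algebra}
Let $\xi$ be a nonzero tangent vector.
\begin{enumerate}
\item[(i)] If $g(\xi,\xi)\neq0$, then $\Lambda^-\xi=\xi^\perp$.
\item[(ii)] If $g(\xi,\xi)=0$, then $\fD=\Lambda^-\xi$ is a plane with $\fD^\perp=\fD$, which $\Lambda^-$ preserves and on which it acts as $\mathfrak{sl}(\fD)$. Also, $J_0\xi=\xi$ for some invertible $J_0\in\Lambda^-$.
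\end{enumerate}
\end{lemma}

\begin{proof}
Up to the sign of $g$, the tangent space is the algebra of quaternions with its norm form, or the algebra of real $2\times2$ matrices with the determinant. The two ideals consist of the left and of the right multiplications by trace-free elements. Conjugation interchanges them, so we may assume that $\Lambda^-$ acts on the left.

A non-null $\xi$ is invertible, so the subspace $\Lambda^-\xi$ of $\xi^\perp$ has dimension three. A null $\xi$ is a matrix $u\alpha$ of rank one, with $u$ a column and $\alpha$ a row. Then $\Lambda^-\xi=\{v\alpha:v\in\mathbb R^2\}$. The determinant vanishes on this plane, and $\Lambda^-=\mathfrak{sl}(2,\mathbb R)$ acts on $v$ in the standard way. For $J_0$ take a reflection of $\mathbb R^2$ fixing $u$.
\end{proof}

Now let $(M,g,f)$ be a half conformally flat gradient Ricci almost soliton. Choose the local orientation for which it is self-dual, so that $W$ vanishes on $\Lambda^-$ and takes values in $\Lambda^+$. As $\Lambda^-$ is parallel, $\nabla W$ vanishes on it, and so does $\Cot$ by \eqref{eq:cotton}. Hence \eqref{eq:identity} becomes
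\begin{equation}\label{eq:key}
HJ\xi=J\eta\qquad\text{for all }J\in\Lambda^- .
\end{equation}

\subsection{Modified Riemannian extensions and Walker coordinates}\label{se:2-3}

Let $(\Sigma,D)$ be a surface with a torsion-free connection, whose Christoffel symbols in coordinates $(x^1,x^2)$ are $\Gamma_{ij}^k$, and write covectors as $y_i\,dx^i$. Repeated indices are summed. Given a symmetric $(0,2)$-tensor field $\Phi$ and a function $h$ on $\Sigma$, the \emph{modified Riemannian extension} $\iota T\circ\iota\Id+g_D+\pi^*\Phi$ with $T=h\Id$ is the metric
\begin{equation}\label{eq:extension}
2\,dx^i\circ dy_i+\bigl(h\,y_iy_j-2y_k\Gamma_{ij}^k+\Phi_{ij}\bigr)dx^i\circ dx^j
\end{equation}
on $T^*\Sigma$, where $\circ$ is the symmetric product (see \cite{CGGV}). We recall Walker's coordinates \cite{Wa}, with a proof.

\begin{lemma}\label{le:walker}
Let $\fD=\fD^\perp$ be a parallel distribution on a four-manifold $(M,g)$. Each point is the origin of coordinates $(x^1,x^2,y_1,y_2)$ in which
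\[
g=2\,dx^i\circ dy_i+a_{ij}\,dx^i\circ dx^j,\qquad a_{ij}=a_{ji},
\]
and $\fD$ is spanned by the fields $U^k=\partial/\partial y_k$. With $\partial_i=\partial/\partial x^i$, one has
\begin{equation}\label{eq:walker}
\nabla_{\partial_i}U^k=\tfrac12U^k(a_{ij})\,U^j,\qquad
R(U^l,\partial_i)U^k=\tfrac12U^lU^k(a_{ij})\,U^j .
\end{equation}
\end{lemma}

\begin{proof}
Being parallel, $\fD$ is integrable. Let $x^1,x^2$ be independent first integrals vanishing at the point. Their gradients $U^k=\nabla x^k$ span $\fD^\perp=\fD$. By the symmetry of the Hessian,
\[
g(\nabla_{U^l}U^k,X)=g(\nabla_XU^k,U^l)=0,
\]
so $\nabla_{U^l}U^k=0$ and the $U^k$ commute. Their flows, started on a transversal surface through the point, define $y_1,y_2$. The relations $g(U^k,\cdot)=dx^k$ give the form of $g$. Finally, $\nabla_{\partial_i}U^k$ lies in $\fD$, and
\[
g(\nabla_{\partial_i}U^k,\partial_j)=\Hes_{x^k}(\partial_i,\partial_j)
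=\tfrac12(\mathcal L_{U^k}g)(\partial_i,\partial_j)=\tfrac12U^k(a_{ij}).
\]
This is the first formula in \eqref{eq:walker}. Applying $\nabla_{U^l}$ to it gives the second.
\end{proof}

\section{Local structure of half conformally flat almost solitons}\label{se:3}

Throughout this section $(M,g,f)$ is a four-dimensional self-dual gradient Ricci almost soliton, so that \eqref{eq:key} holds.

\subsection{Non-isotropic case}\label{se:3-1}

Suppose that $q=g(\xi,\xi)$ does not vanish.

\begin{proof}[Proof of Theorem~\ref{main}-(1)]
For $J,K\in\Lambda^-$, Equation \eqref{eq:key} gives
\[
g(\eta,[J,K]\xi)=g(K\eta,J\xi)-g(J\eta,K\xi)=g(HK\xi,J\xi)-g(HJ\xi,K\xi)=0 .
\]
Commutators span $\Lambda^-$, so $\eta$ is orthogonal to $\Lambda^-\xi=\xi^\perp$. Thus $\eta=c\,\xi$ for a function $c$, and \eqref{eq:key} says that
\[
H=c\Id\quad\text{on }\xi^\perp .
\]
Since $H$ is self-adjoint, $H\xi=b\,\xi$ for a function $b$. Then $\nabla q=2b\,\xi$, and $\nabla\psi=(b+c-\psi)\xi$ by the definition of $\eta$. Hence $q$ and $\psi$ are locally functions of $f$, and therefore so are $b=\frac12q'(f)$ and $c=\psi'(f)+\psi-b$.

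The field $Z=\xi/q$ is normal to the level sets of $f$, and $Zf=1$. Its flow identifies them locally with one connected level set $N$, and gives $g=q^{-1}df^2+g_f$ for a family of metrics $g_f$ on $N$. On $\xi^\perp$ we have $\mathcal L_Zg=\frac2q\Hes_f=\frac{2c}q\,g$. Hence $g_f=\varphi^2g_N$ with $\varphi=\exp\int\frac cq\,df$. In terms of arc length $t$,
\[
g=\epsilon\,dt^2+\varphi(t)^2g_N,\qquad\epsilon=\pm1 .
\]

On $TN$, Equation \eqref{eq:soliton} gives $\rho=(\lambda-c)g$, while the Ricci tensor of a warped product is $\rho=\rho^N-\epsilon(\varphi\ddot\varphi+2\dot\varphi^2)g_N$ there \cite[Corollary~7.43]{ON}. So $\rho^N$ is pointwise proportional to $g_N$. By Schur's lemma $N$ is Einstein and, being three-dimensional, it has constant curvature $k$. Lastly, $\varphi^{-2}g$ is a product $\epsilon\,ds^2+g_N$. Its operator $P$ equals $\frac k2$ on $TN$ and $-\frac k2$ on $\partial_s$, so its Weyl tensor vanishes by \eqref{eq:weyl}.
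\end{proof}

\subsection{Isotropic case}\label{se:3-2}

Suppose that $\xi$ is nonzero and null. By Lemma~\ref{le:algebra}-(ii), $\fD=\Lambda^-\xi$ is a smooth null plane field containing $\xi$.

\begin{lemma}\label{le:parallel}
The distribution $\fD$ is parallel and $H\fD=0$. Moreover, $\lambda=\frac14\tau=\frac32\psi$ and $\psi=Ce^{-f}$ for a constant $C$.
\end{lemma}

\begin{proof}
Differentiating $g(\xi,\xi)=0$ gives $H\xi=0$. Taking $J=J_0$ in \eqref{eq:key} we get $J_0\eta=H\xi=0$, so $\eta=0$. By the definition of $\eta$, this means that $\nabla\psi=-\psi\nabla f$, that is, $\psi=Ce^{-f}$.

Now \eqref{eq:key} says that $H\fD=0$, so $H$ takes values in $\fD^\perp=\fD$. For a section $J$ of $\Lambda^-$ it follows that
\[
\nabla_X(J\xi)=(\nabla_XJ)\xi+JHX\in\fD ,
\]
so $\fD$ is parallel. Finally $H^2=0$, whence $\tr H=0$. The trace of \eqref{eq:soliton} gives $\tau=4\lambda$, and then $\psi=\frac23\lambda$.
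\end{proof}

\begin{lemma}\label{le:curvature}
For $U,V\in\fD$ and any vector $X$,
\begin{equation}\label{eq:curvature}
R(U,X)V=\tfrac12\psi\,\{g(X,U)V+g(X,V)U\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(U\wedge X)V=g(X,V)U$ and $H\fD=0$, so \eqref{eq:R} gives
\[
R(U,X)V=W(U,X)V+\tfrac12\psi\,g(X,V)U .
\]
Curvature operators preserve the parallel distribution $\fD$, so $W(U,X)$ preserves it too. As an element of $\Lambda^+$, it commutes with $\Lambda^-$, which acts on $\fD$ as $\mathfrak{sl}(\fD)$. Hence $W(U,X)$ acts on $\fD$ as a scalar $s(U,X)$, and
\[
R(U,X)V=s(U,X)V+\tfrac12\psi\,g(X,V)U .
\]
Now $R(U,V)=0$, because $g(R(U,V)X,Y)=g(R(X,Y)U,V)=0$. By the first Bianchi identity, $R(U,X)V$ is therefore symmetric in $U$ and $V$. Taking $U,V$ independent and comparing the coefficients of $V$, we find $s(U,X)=\frac12\psi\,g(X,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(2)]
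By Lemma~\ref{le:parallel}, $\lambda=\frac32Ce^{-f}$, and $C\neq0$ because $\lambda$ is not constant. Take the coordinates of Lemma~\ref{le:walker} and let $\Sigma=\{y=0\}$. Identify the coordinate domain with an open subset of $T^*\Sigma$ by sending $(x,y)$ to the covector $y_i\,dx^i$ at $x$. Since $\xi\in\fD$, we have $U^kf=0$. So $f=\pi^*\hat f$, and $\psi=Ce^{-\hat f}$ depends only on $x$.

Comparison of \eqref{eq:walker} with \eqref{eq:curvature} gives
\[
\frac{\partial^2a_{ij}}{\partial y_l\,\partial y_k}=\psi\,(\delta_i^l\delta_j^k+\delta_i^k\delta_j^l),
\qquad\text{so}\qquad
a_{ij}=\psi\,y_iy_j-2y_k\Gamma_{ij}^k+\Phi_{ij}
\]
for some functions $\Gamma_{ij}^k$ and $\Phi_{ij}$ of $x$, symmetric in $i,j$. They define a torsion-free connection $D$ and a symmetric tensor field $\Phi$ on $\Sigma$. Thus $g$ is the metric \eqref{eq:extension}, with $T=Ce^{-\hat f}\Id$.

To find $\Phi$, we evaluate \eqref{eq:soliton} at points of $\Sigma$. There $a_{ij}=\Phi_{ij}$ and, by \eqref{eq:walker},
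\[
dx^k(\nabla_{\partial_i}\partial_j)=-g(\partial_j,\nabla_{\partial_i}U^k)=\Gamma_{ij}^k .
\]
In other words, $D$ is the connection that $\nabla$ induces on the quotient bundle $(TM/\fD)|_\Sigma\cong T\Sigma$. Consequently,
\[
\Hes_f(\partial_i,\partial_j)=\Hes^D_{\hat f}(\partial_i,\partial_j),\qquad
g(R(\partial_k,\partial_i)\partial_j,U^k)=\rho^D_{ij}.
\]
The frame $g$-dual to $\{\partial_k,U^k\}$ is $\{U^k,\partial_k-\Phi_{kl}U^l\}$, so
\[
\rho_{ij}=g(R(\partial_k,\partial_i)\partial_j,U^k)+g(R(U^k,\partial_i)\partial_j,\partial_k)
+\Phi_{kl}\,g(R(U^k,\partial_i)U^l,\partial_j).
\]
The first term is $\rho^D_{ij}$. The second equals $g(R(\partial_k,\partial_j)\partial_i,U^k)=\rho^D_{ji}$ by the symmetries of $R$. The third is $\psi\,\Phi_{ij}$ by \eqref{eq:curvature}. Since $\lambda=\frac32\psi$, Equation \eqref{eq:soliton} reads
\begin{equation}\label{eq:affine}
\Hes^D_{\hat f}+2\rho^D_{sym}+\psi\,\Phi=\tfrac32\psi\,\Phi .
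\end{equation}
As $\psi=Ce^{-\hat f}\neq0$, this is the stated formula for $\Phi$.
\end{proof}

\begin{remark}\label{re:lorentz}
In Lorentzian signature the hypothesis is $W=0$, so \eqref{eq:key} holds for every bivector $J$. The algebra $\Lambda^2$ of all bivectors satisfies $[\Lambda^2,\Lambda^2]=\Lambda^2$, and $\Lambda^2\xi=\xi^\perp$ for every $\xi\neq0$. Hence \S\ref{se:3-1} applies with $\Lambda^2$ in place of $\Lambda^-$.

The isotropic case does not occur for proper almost solitons. Indeed, if $\xi$ is null, then $J_0\xi=\xi$ for an invertible $J_0$, the sum of a boost and a rotation. As in Lemma~\ref{le:parallel}, we obtain $\eta=0$ and $H\xi^\perp=0$. So $H$ takes values in $\mathbb R\xi$, this line field is parallel, and $\lambda=\frac32\psi$. By \eqref{eq:R}, $\psi J\xi=2R(J)\xi\in\mathbb R\xi$ for all $J$. This forces $\psi=0$, and so $\lambda=0$.
\end{remark}

\begin{remark}
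In Section~\ref{se:3}, properness served only to exclude $C=0$. In that case $\lambda=0$ and $g=g_D+\pi^*\Phi$, and \eqref{eq:affine} reduces to $\Hes^D_{\hat f}+2\rho^D_{sym}=0$. So the same argument gives the local form of the isotropic self-dual gradient Ricci solitons found in \cite{BG}.
\end{remark}

\end{document}
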